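# The Price of Determinism in Adaptive Data Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** A curator who answers adaptively chosen statistical queries from a single sample normally adds secret noise. We determine, up to logarithmic factors, how much data it costs to do without it. For $k$ queries, accuracy of order $\alpha$, and a domain of size $2^d$, the deterministic sample complexity is the randomized one plus $\min\{k/\alpha,\sqrt{kd}/\alpha,d/\alpha^2\}$. Random bits begin to help at about $\min\{k,d/\alpha^2\}$ bits, and that many suffice. At fixed accuracy the deterministic complexity is about $\min\{k,d\}$; the previous lower bound was about $\min\{k,\sqrt d\}$.

*JEL Classification:* C13; C44; D83

*Keywords:* Adaptive Data Analysis; Derandomization; Overfitting

## 1. Introduction

A benchmark's maintainers score one model after another on the same test set. A biobank answers years of questions from the same cohort. In each case a curator holds a sample, and an analyst asks about the population behind it, choosing each question after seeing the earlier answers. Those answers reveal something about the sample, so later questions can be fitted to its accidents. How much data does the curator need to stay accurate?

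A naive curator reports sample averages. At a fixed accuracy, she can be misled after a number of questions proportional to her sample size. A more careful curator adds noise. She can answer $k$ questions about $d$-bit records with about $\sqrt{\min\{k,d\}}$ observations (Bassily et al., 2016). But her coins must stay secret, and her answers cannot be reproduced from the data alone.

Cohen et al. (2026) recently showed that the coins matter. At a fixed accuracy, a deterministic curator needs about $\min\{k,\sqrt d\}$ observations. The known deterministic mechanisms use about $\min\{k,d\}$. So when there are more questions than attributes, it has remained open whether randomness gives any polynomial saving. The dependence on accuracy has also been open, even for unbounded domains.

This paper settles both questions up to logarithmic factors. For accuracy $\alpha$, let

$$
\Lambda\equiv\min\left\{\frac{k}{\alpha},\ \frac{\sqrt{kd}}{\alpha},\ \frac{d}{\alpha^2}\right\}.
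$$

Every deterministic mechanism needs about $\Lambda$ observations. Conversely, about $\Lambda$ extra observations make any randomized mechanism deterministic, with its error multiplied by at most three. For instance, at a fixed accuracy with $d=k$, a deterministic curator needs exactly order $k/\log k$ observations, whereas a randomized one needs about $\sqrt k$.

Two qualifications are in order. First, the results are information-theoretic: neither side is limited in computation. Second, we determine the price of determinism relative to the randomized sample complexity. Known randomized bounds turn this into an explicit formula whenever $\min\{k,d\}\ge\alpha^{-2}$.

**Related Literature.** The model is due to Dwork et al. (2015a). Lower bounds for randomized mechanisms were proved by Hardt and Ullman (2014), Steinke and Ullman (2015), and Lyu and Talwar (2024); see Gribelyuk et al. (2026) for recent work on the dependence on accuracy. Dwork et al. (2015b) give a deterministic mechanism whose sample size is linear in $d$.

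The closest paper is Cohen et al. (2026). At constant accuracy, they defeat any mechanism with $n$ observations and $b$ random bits using $O(n\log n+b)$ queries, on a domain with $d=O(n^2\log n+nb)$. We take from them the form of the hard populations, the use of random tables as queries, and the plan of repeatedly shrinking the set of samples consistent with the answers. They find the necessary queries by coupling the responses of all possible samples, which requires the large domain. Our Lemma 1 replaces that step. It brings the dimension down to $O(n\log n+b)$ and gives the dependence on $\alpha$.

Lemma 1 is a lower bound for algorithms that are pseudo-deterministic in the sense of Gat and Goldwasser (2011). Stoeckl (2023) connects such algorithms to limited randomness in adversarial streaming. Our proof combines two existing tools: the density-restoring partition of Göös, Pitassi, and Watson (2017), and the conditioning or "pinning" argument of Montanari (2008) and Raghavendra and Tan (2012).

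The upper bound uses lazy multiplicative weights (Hardt and Rothblum, 2010), interval sampling (Han and Hoshi, 1997), and the extractors of von Neumann (1951) and Elias (1972). Drawing coins from the sample is a folklore idea, which Cohen et al. (2026) formalize for computationally bounded analysts.

## 2. Model

### 2.1. The Environment

A population is a distribution $P$ on a known set $\mathcal X$ with $2^d$ elements, $d\ge1$. The curator observes an ordered sample of $n\ge1$ independent draws from $P$. In each round $t=1,\dots,k$, the analyst submits a query $q_t:\mathcal X\to[-1,1]$ and the curator returns a number $a_t$. We write $q(P)$ for the expectation of $q$ under $P$.

The curator commits to a mechanism in advance. The analyst knows the mechanism and $P$, and sees past answers. He sees neither the sample nor the curator's coins. A mechanism is *$(\alpha,\beta)$-accurate* if, for every population and every analyst,

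$$
\Pr\Big[\max_{t\le k}|a_t-q_t(P)|>\alpha\Big]\le\beta .
$$

By conditioning on the analyst's coins, it suffices to consider deterministic analysts.

### 2.2. The Curator's Problem

A mechanism *uses $b$ bits* if each answer is a function of the sample, the queries so far, and one private string of $b$ fair bits. Let $n_b(\alpha,\beta)$ be the least sample size of an $(\alpha,\beta)$-accurate mechanism that uses $b$ bits. Thus $n_0$ is the deterministic sample complexity. We write $n_\infty$ when randomness is unrestricted, so that $n_0\ge n_b\ge n_\infty$.

Throughout, $\alpha\in(0,1/8]$, and $\beta\in(0,1/4)$ is fixed. The letters $c$ and $C$ denote positive constants that depend only on $\beta$. Logarithms are natural, and $\tilde O$ and $\tilde\Theta$ hide powers of $\log(k/\alpha)$.

### 2.3. Preliminaries

#### 2.3.1. The effective number of queries

Define

$$
m\equiv\min\{k,\ d/\alpha^2\},\qquad\text{so that}\qquad \Lambda=\frac{\sqrt{m\cdot\min\{k,d\}}}{\alpha}=\frac{m}{\alpha\max\{1,\sqrt{m/d}\}}. \tag{1}
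$$

The quantity $m$ is the order of the number of answers that must carry news. A learner who is corrected only when her guess is off by order $\alpha$ needs $O(d/\alpha^2)$ corrections. Note that $\Lambda\ge\max\{m,1/\alpha\}$.

#### 2.3.2. Benchmark mechanisms

**Splitting.** Using fresh observations for each query gives $n_0=\tilde O(k/\alpha^2)$.

**Short transcripts.** The deterministic mechanism of Dwork et al. (2015b) gives $n_0=\tilde O(d/\alpha^4)$.

**Noise.** Bassily et al. (2016) give randomized $(\alpha,\beta)$-accurate mechanisms with $\tilde O(\sqrt k/\alpha^2)$ and with $\tilde O(\sqrt d/\alpha^3)$ observations. Estimating one Bernoulli mean already takes $c/\alpha^2$. Hence

$$
c/\alpha^2\le n_\infty(\alpha,\beta)\le\tilde O(\sqrt m/\alpha^2). \tag{2}
$$

These mechanisms draw new noise in every round. Our first result says that about $m$ bits in total are always enough.

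**Proposition 1.** *If $b\ge Cm\log(k/\alpha)$, then $n_b(3\alpha,2\beta)\le n_\infty(\alpha,\beta)$.*

The proof modifies a given mechanism so that it has few possible transcripts, and then samples the whole transcript from one short seed. All proofs are in the Appendix.

## 3. Analysis

### 3.1. Main Result

**Proposition 2.** *For all $k$, $d$, and $\alpha$:*

1. *If $b\le cm$, and in particular if $b=0$, then $n_b(\alpha,\beta)\ge c\Lambda/\log\Lambda$.*
2. *$n_0(3\alpha,2\beta)\le n_\infty(\alpha,\beta)+C\Lambda\log(k/\alpha)$.*

Since $n_0\ge n_\infty$, the deterministic sample complexity is $n_\infty+\Lambda$, up to logarithmic factors and constant factors in $\alpha$ and $\beta$. As an example, let $k=\alpha^{-4}$ and $d=\alpha^{-3}$. The deterministic benchmarks use about $\alpha^{-6}$ observations, and a randomized mechanism needs at most about $\alpha^{-4}$. The proposition puts the deterministic complexity at $\tilde\Theta(\alpha^{-9/2})$.

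The formula comes from comparing the supply of secret randomness with the demand for it. A deterministic curator's only secret is her sample. Suppose the population puts mass $1-p$ on one known point. The sample then supplies about $pn$ secret bits. The rest of the population must be estimated to accuracy $\alpha/p$, which by Proposition 1 calls for about $\min\{k,dp^2/\alpha^2\}$ bits. Nothing needs estimating when $p<\alpha$. Supply therefore meets demand for every population once $n$ is about

$$
\max_{\alpha\le p\le1}\ \min\left\{\frac kp,\ \frac{dp}{\alpha^2}\right\}=\Lambda. \tag{3}
$$

The harder direction is to show that the demand is real: the analyst can make the curator spend a constant amount of secrecy on every query. She would like to round her estimates so that most samples give the same answer, and she may choose her rounding after reading the entire query. The next lemma shows that this fails on almost all populations, even if she could replace her sample with any short summary.

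Let $[N]=\{1,\dots,N\}$. A *key* is a vector $r\in[M]^N$; it stands for the uniform distribution on the points $(i,r_i)$. A *table* is a function $q:[N]\times[M]\to\{-1,1\}$. Its mean at $r$ is $\bar q(r)\equiv\frac1N\sum_i q(i,r_i)$. We work with parameters satisfying

$$
0<\gamma\le\tfrac18,\qquad s\ge1,\qquad N\ge\max\{N_0,(s/\gamma)^{10}\},\qquad N^4\le M\le e^N, \tag{4}
$$

where $N_0$ is a large absolute constant.

Let $\mathcal V$ be a set of at most $e^s$ *summaries*, and let $f(v,q)\in\{-1,1\}$ be any function of a summary and a table. Given a distribution $\nu_r$ on $\mathcal V$, call $q$ *settled at $r$* if there is a sign $\sigma$ with

$$
\nu_r\{v:f(v,q)=\sigma\}\ge\tfrac23\qquad\text{and}\qquad\sigma\,\bar q(r)\ge-\gamma .
$$

That is, most summaries give the same sign, and that sign is not clearly wrong.

**Lemma 1.** *Assume (4). Let $B$ be a set of keys, each with a distribution $\nu_r$ on $\mathcal V$. If at every $r\in B$ the fraction of unsettled tables is at most $e^{-18\gamma^2N}$, then $|B|\le M^{0.99N}$.*

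To see the idea, draw a table with a bias $\theta$ planted on the key's points. The common sign must change as $\theta$ moves from negative to positive. Now reveal a number of independent summaries. The common sign becomes predictable from the table, the bias, and what has been revealed; otherwise each further summary would keep telling us about the next one, which has only $s$ units of entropy. Yet the revelations expose few coordinates of the key. If the bias is planted only on the others, it cannot be detected from the table. A sign that is predictable in this way cannot respond to the bias.

Lemma 1 lets the analyst find an unsettled table in a fixed list of length $e^{O(\gamma^2N)}$. Each query thus discloses only $O(\gamma^2N)$ of the key's $N\log M$ units of entropy, and the attack can last for order $(\log M)/\gamma^2$ rounds.

*Remark 1.* Propositions 1 and 2 show that randomness has a threshold. With fewer than $cm$ bits the curator needs essentially as much data as with none. With $Cm\log(k/\alpha)$ bits she needs essentially as little as with infinitely many.

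*Remark 2.* When $d\ge C\log(1/\alpha)$, the attack behind part 1 succeeds with probability at least $9/10$. At a fixed accuracy and for $n\ge2$, it applies with both $k$ and $d$ of order $n\log n+b$.

### 3.2. Comparative Statics

Once $k$ and $d$ are moderately large, the price of determinism is the dominant cost.

**Proposition 3.**

1. *If $\min\{k,d\}\ge\alpha^{-2}$, then*
$$
n_0(\alpha,\beta)=\begin{cases}\tilde\Theta(k/\alpha)&\text{if }k\le d,\\ \tilde\Theta(\sqrt{kd}/\alpha)&\text{if }d\le k\le d/\alpha^2,\\ \tilde\Theta(d/\alpha^2)&\text{if }k\ge d/\alpha^2.\end{cases}
$$
2. *Fix $\alpha$. Uniformly over $d\ge k\ge2$, it holds that $n_0(\alpha,\beta)=\Theta(k/\log k)$.*

The three cases in part 1 correspond to the maximizer in (3). With few queries, the hardest population is nearly a point mass, with $p=\alpha$. As $k$ grows, the analyst needs more mass to hide his queries in, and $p=\alpha\sqrt{k/d}$. Once $p$ reaches one, further queries cost only logarithmic factors.

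Part 2 says that a deterministic curator can answer order $n\log n$ queries. So the query bound of Cohen et al. (2026) has the exact order. The extra logarithm comes from the order in which the observations arrive.

## 4. Discussion

### 4.1. Summaries Other Than Samples

The lower bound uses little about sampling. Let $\Omega$ be a finite set of secret states. In state $\omega$ and at key $r$, the curator holds a summary $v(\omega,r)\in\mathcal V$, where the map $v$ is arbitrary. A *responder* returns a real number that is a function of the summary and the tables submitted so far.

**Proposition 4.** *Assume (4) and $|\mathcal V|\le e^s$. Let $\kappa$ be a positive integer with*

$$
\frac{\log|\Omega|}{\log(3/2)}\le\kappa\le\frac{\log M}{2000\,\gamma^2}.
$$

*For every responder there are a key $r$ and an analyst who submits $\kappa$ tables such that, in every state $\omega\in\Omega$, the answer to some table $q$ differs from $\bar q(r)$ by more than $\gamma$.*

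The number of queries depends on the number of secret states and not on the size of the summary. Within the range (4), a curator who may inspect the whole population before summarizing it is still defeated in $O(b+1)$ queries if she has only $b$ secret bits, provided $b$ is at most a small multiple of $(\log M)/\gamma^2$.

### 4.2. Limitations

The bounds in Proposition 2 differ by two logarithmic factors, which we remove only in the setting of Proposition 3, part 2. When $\min\{k,d\}<\alpha^{-2}$, the term $n_\infty$ may dominate, and we do not evaluate it. Finally, our analyst enumerates samples. Some such inefficiency is expected: if pseudorandom generators exist, deterministic mechanisms can answer about $n^2$ queries from an efficient analyst (Cohen et al., 2026).

## 5. Conclusion

Answering adaptive queries consumes about $\min\{k,d/\alpha^2\}$ secret bits, however the answers are rounded. A curator without coins must take those bits from her sample, and on the least favorable population this costs about $\Lambda$ observations. It would be interesting to know the exact logarithmic factors, especially when $k$ is much larger than $d$.

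## A. Appendix: Proofs

Below, $H$ denotes entropy, $\mathrm I$ mutual information, and $h$ the binary entropy function. The proof of Proposition 2 uses Proposition 4, whose proof uses only Lemma 1.

### A.1. Proof of Proposition 1

For $p\in[\alpha,1]$, let $\Gamma(p)\equiv(k/\alpha)^{3\min\{k,\,dp^2/\alpha^2\}}$. Say that a mechanism *has at most $\Gamma$ transcripts* if, against each deterministic analyst, its answer sequence takes at most $\Gamma$ values.

**Lemma A.1.** *Take an $(\alpha,\beta)$-accurate mechanism, a point $x^*\in\mathcal X$, and $p\in[\alpha,1]$. There is a mechanism with the same sample size and at most $\Gamma(p)$ transcripts such that, whenever $P(x^*)\ge1-p$, all its errors are at most $3\alpha$ with probability at least $1-\beta$.*

**Proof.** If $k\le dp^2/\alpha^2$, clip each answer to $[-1,1]$ and round it to the nearest multiple of $\alpha$. This adds at most $\alpha/2$ to the error and leaves at most $(3/\alpha)^k\le\Gamma(p)$ transcripts.

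Otherwise, let $\lambda=\alpha/p$. Maintain a distribution $w$ on $\mathcal X$, initially uniform, and the guess $g(q)=(1-p)q(x^*)+p\,q(w)$. On query $q$, obtain the original mechanism's answer $a$. While $|a-g(q)|>2\alpha$ and fewer than $\lceil2d/\lambda^2\rceil$ updates have been made in total, update

$$
w(x)\leftarrow \frac{w(x)e^{\lambda\sigma q(x)}}{\sum_y w(y)e^{\lambda\sigma q(y)}},\qquad\text{where }\sigma=\operatorname{sign}(a-g(q)).
$$

Then answer $g(q)$. Against a deterministic analyst, the answers are determined by the rounds and signs of the updates. So there are at most $(2k+1)^{\lceil2d/\lambda^2\rceil}\le\Gamma(p)$ transcripts.

Write $P=(1-p)\delta_{x^*}+pP'$ for a distribution $P'$, and suppose all the original answers are within $\alpha$. At each update, $\sigma(q(P')-q(w))>\lambda$. By Hoeffding's lemma, the update changes $\mathrm{KL}(P'\|w)$ by at most

$$
-\lambda\sigma\big(q(P')-q(w)\big)+\lambda^2/2<-\lambda^2/2 .
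$$

The divergence is nonnegative and starts at no more than $d\log2$, so the cap on updates is never reached. Every answer is therefore within $2\alpha$ of $a$. ∎

**Lemma A.2.** *A mechanism with at most $\Gamma$ transcripts can be simulated from a uniform element of $\{0,\dots,K-1\}$ so that, for every sample and analyst, the probability of any set of transcripts changes by at most $\Gamma/K$.*

**Proof.** Let $j$ be the uniform element. Maintain a half-open interval containing $j/K$, initially $[0,1)$. In each round, divide it in proportion to the conditional law of the next answer given the sample, the queries, and the earlier answers. Return the answer whose piece contains $j/K$, and keep that piece. Against a deterministic analyst, each transcript corresponds to an interval whose length is its original probability. The fraction of grid points in an interval differs from its length by at most $1/K$. ∎

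Proposition 1 follows by taking $p=1$ and $K=2^b\ge\Gamma(1)/\beta$.

### A.2. Proof of Proposition 2

**Part 1.** Let $C_1$ be a large absolute constant. If $d\le C_1\log(1/\alpha)$, then $\Lambda/\log\Lambda\le C_1/\alpha^2$, and the lower bound in (2) suffices. So assume $d>C_1\log(1/\alpha)$.

Consider a mechanism with $1\le n\le c\Lambda/\log\Lambda$ and $b\le cm$. We show that it fails with probability at least $9/10$ if $c$ is small enough. Since $n\ge1$, a small $c$ makes $\Lambda$ larger than any given constant.

*Step 1: Parameters.* Set

$$
p=\alpha\max\{8,\sqrt{m/d}\},\qquad\gamma=\alpha/p,\qquad s=\Lambda^2,\qquad N=\lceil\Lambda^{30}\rceil,
$$

$$
M=\max\{N^4,\ 2^{\lceil\min\{m,d\}/2\rceil}\},\qquad\kappa=\max\{1,\lfloor m/6000\rfloor\}.
$$

Then $p\le1$, and $p\le8m/\Lambda$ by (1). Also $8\le1/\gamma\le\Lambda$ and, for large $\Lambda$, $\log(NM+1)\le\Lambda$. So (4) holds.

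We have $m/12000\le\kappa\le k$. Because $\gamma^2m\le\min\{m,d\}\le3\log M$ and $M$ is large, $\kappa\le(\log M)/(2000\gamma^2)$.

Finally, $\Lambda\le d/\alpha^2$ gives $N\le2^{d/6}$ when $C_1$ is large. Hence $NM<2^d$, and we may regard $\mathcal X$ as containing $[N]\times[M]$ and one further point $\bot$.

*Step 2: Populations and states.* For a key $r$, let $P_r$ put mass $1-p$ on $\bot$ and mass $p/N$ on each point $(i,r_i)$. Extend each table $q$ by zero to the rest of $\mathcal X$, so that $q(P_r)=p\,\bar q(r)$.

A sample from $P_r$ is generated by $n$ independent labels in $\{\bot\}\cup[N]$, whose law does not depend on $r$; label $i$ yields the observation $(i,r_i)$. Let $\Omega$ consist of the pairs of a $b$-bit seed and a label sequence with at most $10pn$ labels other than $\bot$. By Markov's inequality, the realized pair lies in $\Omega$ with probability at least $9/10$. For small $c$,

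$$
\log|\Omega|\le b+10pn\log(nN+1)\le cm+\frac{80cm}{\log\Lambda}\cdot32\log\Lambda\le\kappa\log(3/2).
$$

*Step 3: The attack.* Let the summary be the seed together with the sample. It takes at most $2^b(NM+1)^n\le e^s$ values. The mechanism's answers, divided by $p$, define a responder. Proposition 4 gives a key $r$ and an analyst who forces an error larger than $p\gamma=\alpha$ on $P_r$, within $\kappa\le k$ queries, in every state in $\Omega$.

**Part 2.** Let $n_1=\lceil C_2\Lambda\log(k/\alpha)\rceil$, with $C_2$ large depending on $\beta$. Divide the sample into one observation $x^*$, then $n_1$ pairs, and then a main sample of size $n_\infty(\alpha,\beta)$. Let $Z$ be the number of pairs with unequal entries, and set

$$
p=\min\left\{1,\ \frac{2(Z+1)}{\beta n_1}\right\}.
$$

*Step 1: With probability at least $1-\beta/2$, it holds that $P(x^*)\ge1-p$.* Let $\rho=1-\sum_xP(x)^2$. Then $\mathbb E[1-P(x^*)]=\rho$, and $Z$ is binomial with parameters $(n_1,\rho)$ and independent of $x^*$. The identity $(n_1+1)\rho\,\mathbb E[1/(Z+1)]=1-(1-\rho)^{n_1+1}$ gives

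$$
\mathbb E\left[\frac{n_1(1-P(x^*))}{Z+1}\right]\le1 .
$$

The claim follows from Markov's inequality.

*Step 2: The mechanism.* If $p<\alpha$, answer each query $q$ with $q(x^*)$. On the event in Step 1 the error is at most $2p\le2\alpha$.

Now suppose $p\ge\alpha$. Fix a linear order on $\mathcal X$, and record for each unequal pair which entry is larger. Conditional on $x^*$ and on which pairs are unequal, these are $Z$ independent fair bits, independent of the main sample. By (3), $\log\Gamma(p)\le3p\Lambda\log(k/\alpha)$. Since $Z+1\ge\beta n_1p/2$ and $p\Lambda\ge1$, a large $C_2$ ensures $2^Z\ge2\Gamma(p)/\beta$.

Apply Lemma A.1 to an optimal randomized mechanism on the main sample, and simulate the result from the $Z$ bits by Lemma A.2. The answers are functions of the sample and the queries. The probability that some error exceeds $3\alpha$ is at most $\beta/2+\beta+\beta/2$. ∎

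### A.3. Proof of Lemma 1

Call a random vector $X$ *dense* if $\Pr[X_I=x]\le N^{-2|I|}$ for every set of coordinates $I$ and every $x$. The following is an entropy form of the partition of Göös, Pitassi, and Watson (2017).

**Claim A.1.** *For any finite-valued random vector $X$ there is a function $\Pi$ of $X$, and a set of coordinates $I_\Pi$ determined by $\Pi$, with two properties. Conditional on $\Pi$, the coordinates in $I_\Pi$ are constant and the remaining vector is dense. Moreover, $H(\Pi)\le1+2\log N\cdot\mathbb E|I_\Pi|$.*

**Proof.** Remove cells from the support one at a time. At stage $t$, let $E_t$ be the remaining set and $u_t>0$ its probability. Choose an inclusion-maximal $I_t$ for which some $x$ satisfies $\Pr[X_{I_t}=x\mid E_t]\ge N^{-2|I_t|}$; the empty set qualifies. The $t$-th cell is $E_t\cap\{X_{I_t}=x\}$. By maximality, the other coordinates are dense conditional on this cell.

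Let $\Pi$ be the index of the cell containing $X$. Cell $t$ has probability $u_t-u_{t+1}\ge u_tN^{-2|I_t|}$. The entropy bound follows because $\sum_t(u_t-u_{t+1})\log(1/u_t)\le\int_0^1\log(1/u)\,du=1$. ∎

Suppose, toward a contradiction, that $|B|>M^{0.99N}$. By (4), $s\le N^{1/10}$ and $\gamma^2N\ge N^{4/5}$. All estimates below hold once $N_0$ is large enough. Let $\ell$ be the least odd integer that is at least $18\log N$, and let $T=\lceil\ell sN^{3/4}\rceil$.

Draw $R$ uniformly from $B$. A *panel* consists of $\ell$ independent draws from $\nu_R$; its entropy is at most $\ell s$. Let $U_1,\dots,U_T,U'$ be panels that are independent given $R$. Independently, draw $\theta$ uniformly from $[-4\gamma,4\gamma]\subseteq[-\frac12,\frac12]$. Given all of these, draw a table $Q$ with independent entries, where each $Q(i,R_i)$ has mean $\theta$ and every other entry has mean zero. We refer to $Q(i,\cdot)$ as row $i$.

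The proof has five steps. Steps 1–3 construct a sign that can be predicted without knowing $R$. Steps 4 and 5 give incompatible estimates of its response to $\theta$.

*Step 1: Revealing panels exposes few rows.* Apply Claim A.1 to $R$, and call the resulting cell $W_0$ and its coordinate set $J_0$. For $j=1,\dots,T$, condition on $(W_{j-1},U_j)$ and apply the claim to the coordinates of $R$ outside $J_{j-1}$. This gives a cell $\Pi_j$. Set $W_j=(W_{j-1},U_j,\Pi_j)$ and $J_j=J_{j-1}\cup I_{\Pi_j}$.

Then $W_j$ is a function of $(R,U_1,\dots,U_j)$. Conditional on $W_j$, the key is constant on $J_j$ and dense outside $J_j$. By the chain rule,

$$
H(W_j)\le(T+1)(\ell s+1)+2\log N\cdot\mathbb E|J_j|\le N+\tfrac12\log M\cdot\mathbb E|J_j| .
$$

Also $H(R\mid W_j)\le(N-\mathbb E|J_j|)\log M$. Since $0.99N\log M<H(R)\le H(W_j)+H(R\mid W_j)$,

$$
\mathbb E|J_j|\le0.02N+\frac{2N}{\log M}\le0.03N. \tag{A.1}
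$$

*Step 2: At some stage, fresh panels are nearly independent.* The entropies $H(U'\mid W_j,\theta,Q)$ lie in $[0,\ell s]$. From $j$ to $j+1$ they fall by at least $\mathrm I(U';U_{j+1}\mid W_j,\theta,Q)$. Hence for some $j<T$ this information is at most $\ell s/T\le N^{-3/4}$. Fix that $j$, and write $W=W_j$, $J=J_j$, and $U=U_{j+1}$.

Obtain $Q^*$ from $Q$ by replacing the rows in $J$ with independent uniform rows, and let $Y=(W,\theta,Q^*)$. Given $(W,\theta)$, the key is constant on $J$. So the rows of $Q$ in $J$ are conditionally independent of the triple consisting of $U$, $U'$, and the other rows. The same is true of $Q^*$. Exchanging these rows therefore leaves the conditional information unchanged:

$$
\mathrm I(U;U'\mid Y)\le N^{-3/4}. \tag{A.2}
$$

Given $(R,W,\theta)$, the density of $Q^*$ with respect to the uniform distribution on tables is

$$
\prod_{i\notin J}\big(1+\theta\,q(i,R_i)\big). \tag{A.3}
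$$

*Step 3: The common sign is predictable from $Y$.* Under the uniform distribution, (A.3) has second moment at most $(1+\theta^2)^N\le e^{16\gamma^2N}$. By Cauchy–Schwarz and the hypothesis on $B$, for every value of $\theta$,

$$
\Pr[Q^*\text{ is unsettled at }R\mid\theta]\le e^{-\gamma^2N}\le1/N. \tag{A.4}
$$

Let $G$ be the sign that witnesses that $Q^*$ is settled at $R$, with $G=1$ if there is none. It is a function of $(R,Q^*)$. Let $A$ and $A'$ be the majorities of $f(v,Q^*)$ over the summaries $v$ in $U$ and in $U'$, respectively.

Given $(R,Q^*)$, each of these panels still consists of independent draws from $\nu_R$. Hoeffding's inequality and (A.4) show that each of $A$ and $A'$ differs from $G$ with probability at most $e^{-\ell/18}+1/N\le2/N$. By (A.2), data processing, and Fano's inequality,

$$
H(A\mid Y)=\mathrm I(A;A'\mid Y)+H(A\mid A',Y)\le N^{-3/4}+h(4/N).
$$

Let $D=D(Y)$ be the more likely value of $A$ given $Y$. Since $\min\{u,1-u\}\le h(u)$, we have $\Pr[A\ne D]\le H(A\mid Y)$. Thus

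$$
\Pr[G\ne D]\le2N^{-3/4}. \tag{A.5}
$$

*Step 4: The common sign responds to $\theta$.* Let $\psi(\theta)=\mathbb E[G\mid\theta]$, and define the score

$$
S=\sum_{i\notin J}\frac{Q^*(i,R_i)}{1+\theta\,Q^*(i,R_i)} .
$$

The law of $(R,W)$ does not depend on $\theta$, so differentiating (A.3) gives $\psi'(\theta)=\mathbb E[GS\mid\theta]$.

By (A.1), $|J|\le N/2$ with probability at least $0.94$. In that case, at $\theta=4\gamma$, the conditional mean of $\bar Q^*(R)$ is at least $2\gamma$. Hoeffding's inequality then gives $\bar Q^*(R)>\gamma$ except with probability $e^{-\gamma^2N/2}$. A settled table with mean above $\gamma$ has sign $1$. With (A.4), this yields $\psi(4\gamma)\ge3/4$. Symmetrically, $\psi(-4\gamma)\le-3/4$. Averaging over $\theta$,

$$
\mathbb E[GS]=\frac{\psi(4\gamma)-\psi(-4\gamma)}{8\gamma}\ge\frac32. \tag{A.6}
$$

*Step 5: A predictable sign cannot respond to $\theta$.* Given $(R,W,\theta)$, the terms of $S$ are independent, have mean zero, and are at most $2$ in absolute value. So $\mathbb E[S^4]\le48N^2$. By Hölder's inequality and (A.5),

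$$
|\mathbb E[(G-D)S]|\le2\,(2N^{-3/4})^{3/4}(48N^2)^{1/4}=O(N^{-1/16}). \tag{A.7}
$$

It remains to bound $\mathbb E[DS]$. Fix $(W,\theta)$, so that $D$ is a function of the table alone. Averaging (A.3) over $R$ gives

$$
F_\theta(q)=\sum_{I\subseteq[N]\setminus J}\theta^{|I|}\sum_{x\in[M]^I}\Pr[R_I=x\mid W]\prod_{i\in I}q(i,x_i).
$$

Since the score times (A.3) is the derivative of (A.3), $\mathbb E[DS\mid W,\theta]$ is the inner product of $D$ and $\partial_\theta F_\theta$ under the uniform distribution on tables. Under that distribution, the products $\prod_{i\in I}q(i,x_i)$ for distinct $(I,x)$ are orthonormal. Density gives $\sum_x\Pr[R_I=x\mid W]^2\le N^{-2|I|}$. Hence

$$
\|\partial_\theta F_\theta\|_2^2\le\sum_{t\ge1}\binom Nt t^2N^{-2t}\le\frac1N\sum_{t\ge1}\frac{t^2}{t!}=\frac{2e}{N}.
$$

So $|\mathbb E[DS]|\le\sqrt{2e/N}$. Together with (A.7), this contradicts (A.6) for large $N_0$. ∎

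### A.4. Proof of Proposition 3

**Part 1.** If $\min\{k,d\}\ge\alpha^{-2}$, then (1) gives $\sqrt m/\alpha^2\le\Lambda$. Apply Proposition 2, part 2, and (2) at $(\alpha/3,\beta/2)$. This changes $m$ and $\Lambda$ by constant factors, and yields $n_0(\alpha,\beta)=\tilde O(\Lambda)$. The lower bound is Proposition 2, part 1, since $\log\Lambda\le\log(k/\alpha)$.

**Part 2.** Here $\Lambda=k/\alpha$, so the lower bound again follows from Proposition 2. For the upper bound we may take $k$ large, since splitting handles bounded $k$.

Choose $\varepsilon\in(0,\alpha/4]$ with $h(\varepsilon)\le\alpha^2/16$. Take a first batch of $n=\lceil C_3k/\log k\rceil$ observations $X_1,\dots,X_n$, with $C_3$ large depending on $\alpha$ and $\beta$. Let $\hat P$ be its empirical distribution. Take a second batch of size $n_\infty(\alpha/2,\beta/3)=\tilde O(\sqrt k)$.

If the first batch has fewer than $\varepsilon n$ distinct values, answer $q(\hat P)$. An error above $\alpha$ then requires total variation distance above $\alpha/2$. In that case some set $E_I=\{X_i:i\in I\}$ with $|I|\le\varepsilon n$ has $\hat P(E_I)-P(E_I)>\alpha/2$. For fixed $I$, condition on $(X_i)_{i\in I}$ and apply Hoeffding's inequality to the other observations; the probability is at most $e^{-n\alpha^2/8}$. There are at most $e^{nh(\varepsilon)}$ choices of $I$. So this branch contributes at most $e^{-n\alpha^2/16}\le\beta/3$ to the failure probability.

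Otherwise, condition on the multiset of the first batch. Its arrangement is uniform over a known set of size

$$
K\ge\lceil\varepsilon n\rceil!\ge(3/\beta)(3/\alpha)^k .
$$

Take an $(\alpha/2,\beta/3)$-accurate mechanism on the second batch, and clip and round its answers as in Lemma A.1. It has at most $(3/\alpha)^k$ transcripts. Simulate it from the arrangement by Lemma A.2. This branch contributes at most $2\beta/3$. ∎

### A.5. Proof of Proposition 4

Give an answer the sign $1$ if it is nonnegative, and $-1$ otherwise. A *history* is a sequence $\eta=(q_1,\sigma_1,\dots,q_t,\sigma_t)$ of tables and signs. Let $\Omega_\eta(r)$ be the set of states in which the responder, at key $r$, answers $q_1,\dots,q_t$ with signs $\sigma_1,\dots,\sigma_t$.

*Step 1: A short list for each history.* Fix $\eta$. Let $f(v,q)$ be the sign of the answer to $q$ given the summary $v$ and the earlier tables in $\eta$. When $\Omega_\eta(r)$ is nonempty, let $\nu_r$ be the law of $v(\omega,r)$ for $\omega$ uniform on that set. Let $B_\eta$ be the set of such keys at which the fraction of unsettled tables is at most $e^{-18\gamma^2N}$. By Lemma 1, $|B_\eta|\le M^{0.99N}$.

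Draw $L=\lceil e^{18\gamma^2N}N\log M\rceil$ independent uniform tables. For a key $r\notin B_\eta$ with $\Omega_\eta(r)\ne\emptyset$, the probability that all of them are settled at $r$ is less than $M^{-N}$. So some list of $L$ tables contains an unsettled table for every such key. Fix one such list for each history.

*Step 2: One key for all histories.* Consider the histories of length less than $\kappa$ in which each table comes from the list of the preceding history. By (4), $2L\le e^{20\gamma^2N}$. The number of these histories is therefore less than

$$
(2L)^\kappa\le e^{20\gamma^2N\kappa}\le M^{0.01N}.
$$

Their sets $B_\eta$ cannot cover all $M^N$ keys. Fix a key $r$ outside all of them.

*Step 3: The analyst.* At history $\eta$, the analyst submits the first table $q$ on its list that is unsettled at $r$. Such a table exists because the true state belongs to $\Omega_\eta(r)$.

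Suppose that in some state all $\kappa$ answers are within $\gamma$ of the true means. Then each observed sign $\sigma$ satisfies $\sigma\bar q(r)\ge-\gamma$. As $q$ is unsettled, fewer than two thirds of the states in $\Omega_\eta(r)$ give that sign. After $\kappa$ rounds, fewer than $(2/3)^\kappa|\Omega|\le1$ states are consistent with the history. But the true state is consistent with it, a contradiction. ∎
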